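\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ba}{\begin{eqnarray}}
\newcommand{\ea}{\end{eqnarray}}
\newcommand{\GeV}{\ \mbox{GeV}}
\newcommand{\ks}{k\!\!\!/}

\begin{document}

\begin{center}
{\Large \bf Electroweak Mass Relations with a\\[2mm]
Radiatively Corrected Higgs Condensate}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 2cm

\begin{abstract}
Pestieau's empirical relations for the $W$ and $Z$ masses need a Higgs
condensate $0.26\%$ larger than the Fermi scale $v_F$, and they now
miss the $W$ mass by $4.7$ standard deviations. We point out that the
vertex and box corrections to muon decay produce an excess of this
size. With $v$ the process-independent condensate and
$m_B^2\equiv m_Z^2-m_W^2$, the empirical relations $m_W+m_B=v/2$ and
$m_W-m_B=ev_F/2$ give $m_Z=91.187\pm0.008$ GeV and
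$m_W=80.366\pm0.006$ GeV from $\alpha$ and $G_F$ alone. Both values
agree with experiment to better than one part in $10^4$. For vanishing
hypercharge coupling we show that this $v$ is determined by the
forward scattering amplitude of two heavy particles.
\end{abstract}

\newpage

\par\noindent
In the $SU(2)\otimes U(1)$ theory of Glashow, Weinberg and Salam
\cite{GWS}, the Higgs condensate gives the neutral gauge fields the
mass term $\frac12(m_WW^3_\mu-m_BB_\mu)^2$, so that
\be
m_Z^2=m_W^2+m_B^2,\qquad
c\equiv\cos\theta_W=\frac{m_W}{m_Z},\qquad
s\equiv\sin\theta_W=\frac{m_B}{m_Z}. \label{def}
\ee
We take $m_W$ and $m_Z$ to be the physical masses in the usual
running-width convention, and let Eq.~(\ref{def}) define $m_B$, $c$
and $s$. We write $e=\sqrt{4\pi\alpha}$ and
$v_F=(\sqrt2\,G_F)^{-1/2}$.

Pestieau \cite{P} proposed the relations
\be
m_W+m_B=\frac{v}{2},\qquad m_W-m_B=e\,\frac{v}{2}; \label{old}
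\ee
see also \cite{LP98,LP06}. There $v$ is fitted to $m_Z$ and comes out
$0.26\%$ above $v_F$, a difference left unexplained. Moreover, for any
$v$, Eqs (\ref{old}) and the measured $m_Z$ imply $m_W=80.400$ GeV.
This is $4.7$ standard deviations above the present world average.

Both difficulties disappear if we replace Eqs (\ref{old}) by
\ba
m_W+m_B &=& \frac{v}{2}, \label{sum}\\
m_W-m_B &=& e\,\frac{v_F}{2}, \label{dif}
\ea
where $v$ is now a calculated quantity. It is the condensate given by
the process-independent $W$ propagator of the pinch technique
\cite{PT,KL,DS} at zero momentum. At one loop,
\be
v^2=v_F^2\,(1+\delta),\qquad
\delta=\frac{g^2}{8\pi^2}
\left[1+\left(\frac{1}{4s^2}-1\right)\ln\frac{1}{c^2}\right],
\qquad g=\frac{2m_W}{v_F}. \label{delta}
\ee
The correction $\delta$ does not involve the top quark mass, the Higgs
mass or the hadronic vacuum polarization. It is the quantity
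$\bar\delta_G$ of Hagiwara, Haidt, Kim and Matsumoto \cite{HHKM},
which goes back to Sirlin's calculation of muon decay \cite{S}. What
is new here, to our knowledge, is the pair (\ref{sum}), (\ref{dif})
with this $v$, and the characterization of $v$ in Eqs (\ref{slope})
to (\ref{two}) below.

With $r=\sqrt{1+\delta}$, Eqs (\ref{def}), (\ref{sum}) and (\ref{dif})
give
\be
m_W=\frac{v_F}{4}(r+e),\qquad m_B=\frac{v_F}{4}(r-e),\qquad
m_Z^2=\frac{v_F^2}{8}\,(1+e^2+\delta). \label{sol}
\ee
Thus $g=(r+e)/2$ and $s^2=(r-e)^2/[2(r^2+e^2)]$, and Eq.~(\ref{delta})
becomes an equation $\delta=f(\delta)$ whose only input is $e$. We use
\cite{PDG}
\be
\alpha^{-1}=137.035999,\qquad
G_F=1.1663788\times10^{-5}\GeV^{-2},
\ee
that is, $e=0.3028221$ and $v_F=246.2196$ GeV. On the interval
$0\le\delta\le0.01$, $f$ rises from $0.00554$ to $0.00558$ with slope
less than $0.005$. There is therefore exactly one solution in this
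interval. It has $g^2=0.42615$, $s^2=0.22325$ and
\be
\delta=0.005561. \label{dnum}
\ee
Replacing $g^2$ by $e^2/s^2$ in Eq.~(\ref{delta}), a change of higher
order, would lower $\delta$ by $2\times10^{-4}$. We adopt this as an
estimate of the theoretical error and find
\ba
v &=& 246.903\pm0.025\GeV, \label{vnum}\\
m_W &=& 80.366\pm0.006\GeV, \label{wnum}\\
m_Z &=& 91.187\pm0.008\GeV. \label{znum}
\ea
The world averages of 2026, as quoted in \cite{Gfit}, are
\ba
m_W(\exp) &=& 80.3625\pm0.0077\GeV, \label{wexp}\\
m_Z(\exp) &=& 91.1879\pm0.0020\GeV. \label{zexp}
\ea
The average (\ref{wexp}) leaves out the discrepant CDF measurement.
Conversely, Eqs (\ref{sol}) and (\ref{zexp}) require
$\delta=0.005583\pm0.000048$, in agreement with Eq.~(\ref{dnum}).

Each relation can also be tested separately. Eqs (\ref{wexp}) and
(\ref{zexp}) give, in GeV,
\be
\begin{array}{lll}
m_W+m_B=123.457\pm0.008, & v/2=123.452, & v_F/2=123.110,\\[1mm]
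m_W-m_B=37.268\pm0.022, & ev/2=37.384, & ev_F/2=37.280.
\end{array} \label{sep}
\ee
The data select $v$ in the sum and $v_F$ in the difference. The table
compares our results with the earlier ones, including the empirical
value $s^2=0.22310$ of de Vries \cite{dV}.

\begin{center}
\begin{tabular}{llll}
\hline
Relations & Inputs & $m_W$ (GeV) & $m_Z$ (GeV)\\
\hline
Eqs (\ref{old}), $v=v_F$ & $\alpha,\ G_F$ & $80.195$ & $90.956$\\
Eqs (\ref{old}), $v$ fitted \cite{P,LP06} & $\alpha,\ m_Z$
  & $80.400(2)$ & input\\
de Vries \cite{dV} & $m_Z$ & $80.375(2)$ & input\\
Eq.~(\ref{dif}) alone & $\alpha,\ G_F,\ m_Z$ & $80.3667(15)$ & input\\
Eqs (\ref{sum}) and (\ref{dif}) & $\alpha,\ G_F$
  & $80.366(6)$ & $91.187(8)$\\
\hline
Experiment & & $80.3625(77)$ & $91.1879(20)$\\
\hline
\end{tabular}
\end{center}

With the same two inputs, the discrepancy in $m_Z$ falls from 232 MeV
to 1 MeV. Measured against the theoretical error of 8 MeV, this is a
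gain by a factor of more than 25. The discrepancy in $m_W$ is now
about half a standard deviation.

We have no dynamical derivation of Eqs (\ref{sum}) and (\ref{dif}).
They contain no fitted continuous parameter, but the choice of $v$ in
one and $v_F$ in the other was made with the data in hand. The mass
convention, which is that of \cite{P} and \cite{HHKM}, also matters:
complex-pole masses would lower the sum in Eq.~(\ref{sep}) by $0.05$
GeV. An accident is therefore not excluded. The sharpest test is the
value $m_W=80.3667\pm0.0015$ GeV given by Eq.~(\ref{dif}), which does
not depend on $\delta$. It lies $1.8$ standard deviations above the
standard model prediction $80.3558\pm0.0061$ GeV \cite{Gfit}.

\bigskip
\par\noindent
We now define $v$ precisely and, for completeness, derive
Eq.~(\ref{delta}). At one loop the pinch technique is equivalent to
the background field method with gauge parameter $\xi=1$ for the
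quantum fields \cite{DDW}. Let $g_0$ and $m_0$ be the bare $SU(2)$
coupling and $W$ mass, and let $m_0^2+\hat\Sigma(q^2)-q^2$ be the
transverse inverse propagator of the background $W$ field in this
gauge, tadpoles included. We set
\be
v^2=\frac{4}{g_0^2}\left[m_0^2+\hat\Sigma(0)\right]. \label{vdef}
\ee
The exchange of a dressed $W$ then contributes $1/v^2$ to
$\sqrt2\,G_F$. The remaining graphs are the corrections to the two
lepton vertices, including the external legs, and the boxes. Hence
\be
\frac{1}{v_F^2}=\frac{1+\delta}{v^2},\qquad
\delta=2\delta_{\rm vert}+\delta_{\rm box}. \label{split}
\ee

We evaluate these graphs for $\mu^-\nu_e\to\nu_\mu e^-$ with massless
leptons, zero external momenta and a small photon mass $m_\gamma$. In
this configuration the QED corrections of the Fermi theory vanish by
the Ward identity, because a Fierz transformation puts both charged
leptons in one current. So nothing has to be subtracted to obtain
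$G_F$. The neutral bosons $N=\gamma,Z$ have couplings $a_N$ to the
neutrino and $b_N$ to the left-handed charged lepton:
\be
a_\gamma=0,\qquad b_\gamma=-gs,\qquad
a_Z=\frac{g}{2c},\qquad b_Z=\frac{g(2s^2-1)}{2c}.
\ee
Their couplings to the $W$ are $a_N-b_N$, equal to $gs$ and $gc$
respectively.

For $\xi=1$ and zero momentum transfer, the vertex of a background $W$
with two quantum vector bosons reduces to $2k_\mu g_{\alpha\beta}$. In
$d$ Euclidean dimensions every vertex or external leg graph then
reduces to the common factor $2(d-2)/d$ times one of the integrals
\be
I_{ij}=\int\frac{d^dk}{(2\pi)^d}\,
\frac{1}{(k^2+m_i^2)(k^2+m_j^2)}.
\ee
The exchange of $N$ across the vertex gives $a_Nb_NI_{NN}$. The two
graphs with a $WWN$ vertex give $(a_N-b_N)^2I_{WN}$. The external legs
give $-\frac12(a_N^2+b_N^2)I_{NN}$ for each $N$, and
$-\frac12g^2I_{WW}$. Since $\sum_N(a_N-b_N)^2=g^2$, the sum is finite
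at $d=4$. With $x=k^2$ and $L=\ln(1/c^2)$,
\ba
2\delta_{\rm vert} &=& -\sum_N\frac{(a_N-b_N)^2}{16\pi^2}
\int_0^\infty x\,dx
\left(\frac{1}{x+m_W^2}-\frac{1}{x+m_N^2}\right)^2 \nonumber\\
&=& \frac{g^2}{16\pi^2}\left[2+\left(3-s^2-\frac{2}{s^2}\right)L
-s^2\ln\frac{m_W^2}{m_\gamma^2}\right]. \label{vert}
\ea

For each $N$ there are two ladder boxes, each with coupling $a_Nb_N$,
and two crossed boxes, with couplings $a_N^2$ and $b_N^2$. Between
left-handed spinors,
\be
\gamma_\mu\gamma_\alpha\gamma_\nu\otimes
\gamma^\mu\gamma^\alpha\gamma^\nu=16\,\gamma_\mu\otimes\gamma^\mu,
\qquad
\gamma_\mu\gamma_\alpha\gamma_\nu\otimes
\gamma^\nu\gamma^\alpha\gamma^\mu=4\,\gamma_\mu\otimes\gamma^\mu .
\ee
The angular average supplies a factor $1/4$, and the two fermion
momenta are opposite in a ladder. Ladder and crossed boxes therefore
have weights $-4$ and $+1$, and
\ba
\delta_{\rm box} &=& \sum_N\frac{a_N^2+b_N^2-8a_Nb_N}{16\pi^2}
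\int_0^\infty\frac{m_W^2\,dx}{(x+m_W^2)(x+m_N^2)} \nonumber\\
&=& \frac{g^2}{16\pi^2}\left[\left(\frac{5}{2s^2}-5+s^2\right)L
+s^2\ln\frac{m_W^2}{m_\gamma^2}\right]. \label{box}
\ea
The photon mass cancels in the sum of Eqs (\ref{vert}) and
(\ref{box}), and this sum is Eq.~(\ref{delta}).

\bigskip
\par\noindent
Any other value of $\xi$ in Eq.~(\ref{vdef}) would also define a
condensate, $v(\xi)$, so the choice $\xi=1$ needs a reason. The known
one is that the pinch technique self-energies have only physical
thresholds and can be related to cross sections \cite{PRW}. We add a
direct characterization of $v$, valid when the hypercharge coupling
$g'$ is set to zero.

Consider two infinitely heavy isodoublets with four-velocities $u$ and
$u'$ and no Yukawa couplings, and put $w=u\cdot u'$. Let $F(w)$ be the
coefficient of the isospin structure $T^a\otimes T^a$ in their forward
scattering amplitude, normalized to $g^2w/m_W^2$ at tree level. We
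claim that, for $g'=0$ and at one loop,
\be
\frac{4}{v^2}=\left.\frac{dF}{dw}\right|_{w=0}, \label{slope}
\ee
and that no $v(\xi)$ with $\xi\ne1$ has this property. The point $w=0$
is the crossing-symmetric point, reached by analytic continuation.

First, the vertex corrections vanish for every $\xi$, both for leptons
and for the heavy particles. Indeed, the background Ward identity
\cite{DDW} expresses the $W$ vertex through the fermion self-energy
and the vertex of a background Goldstone boson. Without Yukawa
couplings, the latter could arise at one loop only from a coupling of
the Goldstone boson to two quantum vector bosons. For $g'=0$ there is
no such coupling, because the background doublet $\Phi$ multiplies
$W^a_\mu W^{a\mu}$ only through $\Phi^\dagger\Phi$. The identity thus
has the same form as in QED, and the vertex cancels against the
external legs at zero momentum transfer.

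Next we compute the boxes for $\xi=1$. We represent the heavy
particles by Euclidean Wilson lines at an angle $\chi$, with
$w=\cos\chi$, as in \cite{M}. Each exchanged boson brings a factor
$(ig)^2w$. At zero momentum transfer the two propagators combine into
\be
G(z)=\int\frac{d^4k}{(2\pi)^4}\,\frac{e^{ikz}}{(k^2+m_W^2)^2}
=\frac{K_0(m_W|z|)}{8\pi^2}.
\ee
It remains to integrate over the distances $\sigma$ and $\tau$ between
the vertices on each line. The ladder and crossed graphs give
respectively $J_-$ and $J_+$, where
\be
J_\mp=\int_0^\infty\! d\sigma\int_0^\infty\! d\tau\;
G(\sigma u\mp\tau u')
=\frac{\pi/2\pm(\pi/2-\chi)}{8\pi^2m_W^2\sin\chi}.
\ee
Here we used $\int_0^\infty tK_0(t)\,dt=1$ and the fact that
$\sigma u\mp\tau u'$ sweeps out a plane wedge of opening $\pi-\chi$ or
$\chi$, with Jacobian $\sin\chi$. The isospin factors of the two
graphs are $\frac{3}{16}\mp\frac12\,T^a\otimes T^a$. Therefore, to one
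loop,
\be
F(w)=\frac{4w}{v^2}+\frac{g^4w^2}{2}\,(J_--J_+)
=\frac{4w}{v^2}\left[1+\frac{g^2}{8\pi^2}\,
\frac{w\arcsin w}{\sqrt{1-w^2}}\right], \label{F}
\ee
which proves Eq.~(\ref{slope}). As a check, at large $w$ the bracket
behaves as $1-(g^2/8\pi^2)\ln w$, which reproduces the known Regge
intercept of the vector boson \cite{Lip}.

Finally, for general $\xi$ the transverse and longitudinal parts of
the quantum propagator are $D_T=1/(x+m_W^2)$ and
$D_L=\xi/(x+\xi m_W^2)$. In the isovector part of the lepton boxes,
each fermion line contributes only the symmetric tensor
$k_\mu\gamma_\nu+k_\nu\gamma_\mu-\delta_{\mu\nu}\ks$. Contracting the
two tensors with the propagators and averaging over angles, we get
\ba
\frac{v(\xi)^2}{v_F^2}-1
&=& \frac{g^2m_W^2}{16\pi^2}\int_0^\infty dx
\left(\frac34D_T^2+\frac32D_TD_L+\frac14D_L^2\right)\nonumber\\
&=& \frac{g^2}{16\pi^2}\left(\frac34
+\frac32\,\frac{\xi\ln\xi}{\xi-1}+\frac{\xi}{4}\right). \label{xi}
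\ea
At $\xi=1$ this is $5g^2/32\pi^2$, the limit of Eq.~(\ref{delta}) as
$s\to0$. It increases strictly with $\xi$, since $D_L$ does, whereas
$F$ is gauge independent. So Eq.~(\ref{slope}) holds only for $\xi=1$,
as claimed. For $g'\ne0$ the heavy-particle amplitude has QED infrared
divergences, and we keep Eq.~(\ref{vdef}) with $\xi=1$ as the
definition of $v$.

For $g'=0$ we may take Eq.~(\ref{slope}) as the definition of $v$
beyond one loop, and compute the two-loop term of $\delta$ due to $n$
massless doublets. Their loops add a gauge-invariant functional of $W$
to the action. In its quadratic part $1/g^2$ is replaced by
\be
\frac{1}{\bar g^2(x)}=\frac{1}{g^2}
\left(1-\epsilon\ln\frac{x}{m_W^2}\right),\qquad
\epsilon=\frac{ng^2}{48\pi^2}.
\ee
The logarithm is imaginary at $x=-m_W^2$, so $m_W=gv/2$ is unchanged
at first order in $\epsilon$. Since $F$ and $G_F$ are gauge
independent, we may make the same replacement in the gauge-fixing
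term, with $x$ standing for minus the background-covariant Laplacian.
The quantum propagator, couplings included, is then
$\delta_{\mu\nu}/[x/\bar g^2(x)+v^2/4]$. No coupling of a Goldstone
boson to two vector bosons is generated, so the vertex corrections
still cancel. The heavy-particle boxes still carry a factor $w^2$.
Only the lepton boxes remain. Expanding them to first order in
$\epsilon$, with $y=x/m_W^2$, gives
\be
\delta=\frac{5g^2}{32\pi^2}\int_0^\infty dy
\left[\frac{1}{(1+y)^2}+\frac{2\epsilon\,y\ln y}{(1+y)^3}\right]
=\frac{5g^2}{32\pi^2}\left(1+\frac{ng^2}{48\pi^2}\right). \label{two}
\ee
For the nine light doublets the new term is $5\times10^{-5}$, well
inside the error assigned to Eq.~(\ref{dnum}). We have not computed
the bosonic and top quark two-loop terms.

\bigskip
\par\noindent
We end with the two heaviest particles. L\'opez Castro and Pestieau
\cite{LP13} noticed that the squared masses of the elementary
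particles add up to about $v_F^2$, with nearly equal shares from
bosons and fermions. If the bosonic share is taken to be exactly
$v^2/2$, Eqs (\ref{vnum}) to (\ref{znum}) give
\be
m_H=\left(\frac{v^2}{2}-m_W^2-m_Z^2\right)^{1/2}=125.33\GeV,
\ee
again from $\alpha$ and $G_F$ alone. The measured value is
$125.13\pm0.11$ GeV \cite{Gfit}. With $v_F$ in place of $v$ one would
get $124.65$ GeV, so the same correction $\delta$ reduces this
discrepancy from $4.3$ to $1.8$ standard deviations.

The top quark relation of \cite{P} is not repaired. It becomes
\be
m_t=\frac{v}{\sqrt2}=174.59\GeV,
\ee
more than three standard deviations above the measured
$172.52\pm0.60$ GeV \cite{Gfit}.

\begin{thebibliography}{99}
\bibitem{GWS} S.L. Glashow, Nucl. Phys. {\bf 22} (1961) 579;
S. Weinberg, Phys. Rev. Lett. {\bf 19} (1967) 1264;
A. Salam, in {\it Elementary Particle Theory}, ed. N. Svartholm
(Almqvist and Wiksell, 1968).
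\bibitem{P} J. Pestieau, {\it Remarkable mass relations in the
electroweak model}, hep-ph/0105301.
\bibitem{LP98} G. L\'opez Castro and J. Pestieau, hep-ph/9804272.
\bibitem{LP06} G. L\'opez Castro and J. Pestieau, {\it The unit of
electric charge and the mass hierarchy of heavy particles},
hep-ph/0609131.
\bibitem{PT} J.M. Cornwall, Phys. Rev. {\bf D26} (1982) 1453;
J.M. Cornwall and J. Papavassiliou, Phys. Rev. {\bf D40} (1989) 3474.
\bibitem{KL} D.C. Kennedy and B.W. Lynn, Nucl. Phys. {\bf B322}
(1989) 1.
\bibitem{DS} G. Degrassi and A. Sirlin, Phys. Rev. {\bf D46} (1992)
3104.
\bibitem{HHKM} K. Hagiwara, D. Haidt, C.S. Kim and S. Matsumoto,
Z. Phys. {\bf C64} (1994) 559, hep-ph/9409380.
\bibitem{S} A. Sirlin, Phys. Rev. {\bf D22} (1980) 971.
\bibitem{PDG} S. Navas et al. (Particle Data Group), Phys. Rev.
{\bf D110} (2024) 030001.
\bibitem{Gfit} Y. Fischer et al. (Gfitter Group), {\it The Higgs boson
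through the lens of electroweak precision data}, arXiv:2607.09861.
\bibitem{dV} H. de Vries, as reported in A. Rivero, hep-ph/0606171.
\bibitem{DDW} A. Denner, G. Weiglein and S. Dittmaier, Nucl. Phys.
{\bf B440} (1995) 95.
\bibitem{PRW} J. Papavassiliou, E. de Rafael and N.J. Watson,
Nucl. Phys. {\bf B503} (1997) 79.
\bibitem{M} E. Meggiolaro, Z. Phys. {\bf C76} (1997) 523.
\bibitem{Lip} L.N. Lipatov, Sov. J. Nucl. Phys. {\bf 23} (1976) 338.
\bibitem{LP13} G. L\'opez Castro and J. Pestieau, {\it Relation
between masses of particles and the Fermi constant in the electroweak
Standard Model}, arXiv:1305.4208.
\end{thebibliography}

\end{document}
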